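# Induced poset saturation beyond cube width

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $P$ is a finite poset with $p\ge2$ elements, and all copies are induced. A subset of the grid $[t]^n$ is *$P$-saturated* if it is maximal among subsets containing no copy of $P$. Its least possible size is $\operatorname{sat}^*([t]^n,P)$. For the Boolean lattice ($t=2$) we write $\operatorname{sat}^*(n,P)$. These numbers are unchanged when $P$ is replaced by its dual. Constants in bounds of the form $O(n^a)$ may depend on $P$ and $t$.

An *inclusion representation* of $P$ is a family $(S_x)_{x\in P}$ with $S_x\subseteq S_y$ if and only if $x\le y$. Three parameters are attached to these representations.

- The *2-dimension* $\dim_2(P)$ is the least size of a ground set.
- The *cube height* $\operatorname{ch}(P)$ is the least value of $\max_x|S_x|$.
- The *cube width* $\operatorname{cw}(P)$ is the least size of a ground set among representations attaining $\operatorname{ch}(P)$.

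### Previous results

Bastide, Groenland, Ivan and Johnston [1] proved
$$\operatorname{sat}^*(n,P)=O(n^{\operatorname{cw}(P)-1}).\tag{1}$$
Bastide, Hodor, La and Trotter [2], and independently Flídr, Ivan and Jaffe [4], proved $\operatorname{cw}(P)\le p$. This gives $\operatorname{sat}^*(n,P)=O(n^{p-1})$. To my knowledge these are the best general upper bounds. Since $\operatorname{cw}(P)=p$ does occur, a smaller general exponent needs a replacement for (1).

For $t\ge3$, Çiçeksiz, Falgas-Ravry, Lato and Sharifzadeh [3] proved a polynomial bound when $P$ is a linear sum with an antichain as one of its summands. I know of no earlier polynomial bound for arbitrary $P$.

### New results

We replace cube width by a local version of the 2-dimension. Write ${\downarrow}A$ and ${\uparrow}A$ for the down-set and up-set generated by $A$. An up-set $R$ *separates* $(x,y)$ if $x\in R$ and $y\notin R$. Thus $\dim_2(P)$ is the least number of up-sets needed to separate all pairs with $x\not\le y$.

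Let $h$ be the number of elements in a longest chain of $P$. For $1\le i\le h$, let $A_i$ be the antichain of elements that occur in position $i$ of some longest chain. With the conventions ${\uparrow}A_0={\downarrow}A_{h+1}=P$, put
$$N_i=\{(x,y):x\in{\downarrow}A_i,\ y\in{\uparrow}A_{i-1},\ x\not\le y\}\qquad(1\le i\le h+1).$$
Let $\lambda_i$ be the least number of up-sets needed to separate all pairs of $N_i$, and define
$$\lambda(P)=\max_i\lambda_i.$$
Then $1\le\lambda(P)\le\dim_2(P)\le\operatorname{cw}(P)$. Complementing the up-sets shows that $\lambda$ is invariant under duality.

**Theorem 1.** For every poset $P$,
$$\operatorname{sat}^*(n,P)=O(n^{2\lambda(P)-1}).$$
More generally, $\operatorname{sat}^*([t]^n,P)=O(n^{t\lambda(P)-1})$ for every $t\ge2$.

In particular, every poset has polynomial saturation number in every grid of fixed side length. In the Boolean lattice we obtain the following explicit exponents.

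**Corollary 2.** We have $\operatorname{sat}^*(n,P)=O(n^a)$ for each of the following values of $a$.

1. $a=2\dim_2(P)-1$.
2. $a=12(\operatorname{ch}(P)+1)\ln p+1$.
3. $a=8\Delta+3$, if each element is incomparable with at most $\Delta$ others.
4. $a=6\sqrt{2I}+3$, where $I$ is the number of unordered incomparable pairs.
5. $a=4\max_j\lambda(P_j)+1$, if $P$ is a linear sum $P_1<\dots<P_m$, however large $m$ is. A one-point summand has $\lambda=0$.

Two examples show the size of the gain over (1).

- Take the crown on $p\ge6$ elements. It has cube height $2$, which forces its minimal elements to be represented by singletons, so its cube width is $p/2$. The exponent drops from $p/2-1$ to $O(\log p)$.
- Order $[p]$ by $x\prec y$ when $y-x\ge2$. No up-set separates two of the pairs $(x,x+1)$, so the cube width is at least $p-1$. The exponent drops from at least $p-2$ to at most $19$.

We also sharpen the inequality $\operatorname{cw}(P)\le p$ itself. Let $J$ be the set of $x\in P$ for which some $y$ satisfies $x\not\le y$ and $z\le y$ for all $z<x$. In a lattice, these are the join-irreducible elements.

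**Theorem 3.** $\displaystyle \operatorname{cw}(P)\le\operatorname{ch}(P)+\min_{x\in P}|J\setminus{\downarrow}x|\le|J|\le p.$

Together these results improve the bound in terms of $p$.

**Theorem 4.**

1. If $p\ge51$, then $\operatorname{sat}^*(n,P)=O(n^{p-2})$.
2. Let $\mu=\min_x\min\{|P\setminus{\downarrow}x|,|P\setminus{\uparrow}x|\}$. There is an absolute constant $c>0$ such that, for all sufficiently large $p$,
$$\operatorname{sat}^*(n,P)=O\big(n^{\,p-cp/\log\log p+\mu}\big).$$
Here $\mu=0$ whenever $P$ has a greatest or a least element.

The exponent $2\lambda(P)-1$ is not always smaller than $\operatorname{cw}(P)-1$, so one should take the minimum of the two. Over all $p$-element posets, the exponent proved here is only $p-2$. The conjectured bound $O(n)$ remains open.

## 2. Proof of Theorem 1

As in [1], we build a $P$-free family and bound all its $P$-free extensions by a shattering argument. Our family is a union of $h-1$ antichains, so it is $P$-free because its chains are too short. Each antichain mixes small and large points, as in the constructions of saturated Sperner systems [6, 8]. A bounded set $K$ of coordinates will witness all non-relations outside a single $N_i$.

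Write $\lambda=\lambda(P)$ and $s=t-1$, and identify $[t]^n$ with $\{0,\dots,s\}^n$. For a vector $v$, let $|v|$ be the sum of its entries, and let $\bar v$ have entries $s-v(j)$.

### Shattering

A family $\mathcal G\subseteq\{0,\dots,s\}^V$ *shatters* $W\subseteq V$ if there are values $a_w<b_w$ for $w\in W$ such that every vector in $\prod_{w\in W}\{a_w,b_w\}$ is the restriction of a member of $\mathcal G$. We use the standard multivalued Sauer–Shelah lemma (see [7]): if $\mathcal G$ shatters no $d$-set, then
$$|\mathcal G|\le\sum_{j<d}\binom{|V|}{j}\binom t2^{j}.\tag{2}$$
For completeness, here is the proof. Delete one coordinate, and let $\mathcal G'$ be the projection. Let $\mathcal G_{ab}$ consist of the vectors that extend to $\mathcal G$ by both $a$ and $b$. Then $|\mathcal G|\le|\mathcal G'|+\sum_{a<b}|\mathcal G_{ab}|$, and no $\mathcal G_{ab}$ shatters a $(d-1)$-set. Induction gives (2).

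### The family

Put
$$r=s\lambda,\qquad M=sp+r,\qquad L=2M+1.$$
Split the coordinates as $K\sqcup V$ with $|K|=hL$, where $n$ is large enough that $s|V|>2r$. Write points as $(u,v)$ accordingly. Choose any integers
$$0=c_0<c_1<\dots<c_h=s|K|+1$$
whose consecutive differences are at least $L$.

For $1\le j\le h-1$, let $\mathcal L_j$ consist of

- the *low* points, with $|v|\le r$ and $|u|=c_j+r-|v|$;
- the *high* points, with $|\bar v|\le r$ and $|u|=c_j-1-r+|\bar v|$.

All low points of $\mathcal L_j$ have the same sum of entries, and so do all high points. A low point has larger $|u|$ and smaller $|v|$ than a high point. Hence $\mathcal L_j$ is an antichain, and $\bigcup_j\mathcal L_j$ is $P$-free.

Let $\mathcal F$ be any $P$-free family containing this union. For $T\in\{0,\dots,s\}^K$, put $\mathcal F_T=\{v:(T,v)\in\mathcal F\}$.

**Claim.** No $\mathcal F_T$ shatters a set of size $\lambda+r=t\lambda$.

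There are $t^{|K|}=O(1)$ choices of $T$. So the Claim and (2) give $|\mathcal F|=O(n^{t\lambda-1})$, and taking $\mathcal F$ maximal proves the theorem.

### Proof of the Claim

Suppose that $\mathcal F_T$ shatters such a set. We will embed $P$ in $\mathcal F$.

Choose $i\in\{1,\dots,h\}$ with $c_{i-1}\le|T|<c_i$. The numbers $|T|-c_{i-1}$ and $c_i-1-|T|$ sum to at least $2M$. The reflection $(u,v)\mapsto(\bar u,\bar v)$ interchanges them, replaces $P$ by its dual, and gives the same construction with thresholds $c_h-c_{h-j}$. We may therefore assume
$$|T|\le c_i-1-M.\tag{3}$$

For $y\in P$, let $\ell(y)$ be the largest size of a chain with top $y$. Let $m(y)$ be $h+1$ minus the largest size of a chain with bottom $y$. Both functions are strictly increasing, $1\le\ell\le m\le h$, and $A_j=\{y:\ell(y)=m(y)=j\}$. Concatenating chains shows that
$$x<y\in A_i\text{ and }\ell(x)=i-1\quad\Longrightarrow\quad x\in A_{i-1}.\tag{4}$$

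Partition $P$ into
$$D=\{y:\ell(y)<i\},\qquad A_i,\qquad U=P\setminus(D\cup A_i).$$
Then $D$ is a down-set, $U$ is an up-set, and $m(y)\ge i+1$ on $U$. We construct points $(u_y,v_y)$ such that

- $y\in D$ goes to a low point of $\mathcal L_{\ell(y)}$;
- $y\in A_i$ goes to a point of $\{T\}\times\mathcal F_T$;
- $y\in U$ goes to a high point of $\mathcal L_{m(y)-1}$.

When $i=1$, statements about elements of $A_{i-1}$ are vacuous.

**Step 1: the coordinates in $V$.** Name the shattered coordinates $w_1,\dots,w_\lambda,q_1,\dots,q_r$. Let $a_j<b_j$ be the two values at $w_j$. Choose up-sets $R_1,\dots,R_\lambda$ separating all pairs of $N_i$, using empty sets if fewer are needed.

- For $y\in A_i$, use shattering to choose $v_y\in\mathcal F_T$ that is positive at every $q_j$ and has $v_y(w_j)=b_j$ if $y\in R_j$, and $v_y(w_j)=a_j$ otherwise.
- For $y\in D$, set $v_y(w_j)=b_j$ whenever $y\in R_j$, and set all other entries to $0$. Then $|v_y|\le r$. If $y\in A_{i-1}$, also change enough of the entries at $q_1,\dots,q_r$ to $1$ that $|v_y|=r$.
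- For $y\in U$, set $v_y(w_j)=a_j$ whenever $y\notin R_j$, and set all other entries to $s$. Then $|\bar v_y|\le r$.

In all three cases,
$$v_y(w_j)\ge b_j\ \text{ if }y\in R_j,\qquad v_y(w_j)\le a_j\ \text{ if }y\notin R_j.\tag{5}$$

We check that $x<y$ implies $v_x\le v_y$. If $y\in U$, only the coordinates $w_j$ with $y\notin R_j$ matter. There $x\notin R_j$, so (5) applies. If $y\notin U$, then $x\in D$. Each nonzero entry $v_x(w_j)$ equals $b_j$ and has $x\in R_j$, hence $y\in R_j$, and (5) applies again. Any other nonzero entry of $v_x$ is a $1$ at some $q_j$. In that case $x\in A_{i-1}$, so $y\in A_i$ and $v_y(q_j)\ge1$.

**Step 2: the required sums on $K$.** To place the points as promised, we need $|u_y|=\tau(y)$, where
$$\tau(y)=\begin{cases}c_{\ell(y)}+r-|v_y|,&y\in D,\\ |T|,&y\in A_i,\\ c_{m(y)-1}-1-r+|\bar v_y|,&y\in U.\end{cases}$$
For $y\notin A_i$ we have $c_1-1-r\le\tau(y)\le c_{h-1}+r$, so
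$$sp\le\tau(y)\le s|K|-sp.\tag{6}$$

Let $x<y$. If $x\in A_{i-1}$ and $y\in A_i$, then $\tau(x)=c_{i-1}\le\tau(y)$. In every other case,
$$\tau(y)-\tau(x)\ge sp.\tag{7}$$
Indeed:

- If $x,y$ are both in $D$ or both in $U$, the difference is at least $L-r$.
- If $x\in D\setminus A_{i-1}$ and $y\in A_i$, then $\ell(x)\le i-2$ by (4). The difference is again at least $L-r$.
- If $x\notin U$ and $y\in U$, then $\tau(y)\ge c_i-1-r$. By (3), $\tau(x)\le\max\{c_{i-1}+r,|T|\}\le c_i-1-M$.

**Step 3: the coordinates in $K$.** Let $P'=P$ if $i\ge2$, and $P'=P\setminus A_1$ if $i=1$. Choose distinct coordinates $k_x\in K$ for $x\in P'$, with $T(k_x)>0$ if $x\in{\downarrow}A_i$ and $T(k_x)<s$ otherwise.

These can be chosen greedily. By (3), at least $p$ entries of $T$ are less than $s$. Positive entries are needed only when $i\ge2$, and then $|T|\ge L$ supplies at least $p$ of them.

For $x\in P'\cap{\downarrow}A_i$, define
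$$u_y(k_x)=\begin{cases}T(k_x),&y\in{\uparrow}x\cup{\uparrow}A_{i-1},\\0,&\text{otherwise.}\end{cases}$$
For $x\notin{\downarrow}A_i$, define
$$u_y(k_x)=\begin{cases}s,&y\in{\uparrow}x,\\T(k_x),&\text{otherwise.}\end{cases}$$
These entries are monotone in $y$, and they agree with $T$ when $y\in A_{i-1}\cup A_i$. Let $\sigma(y)\in[0,sp]$ be their sum.

Let $K^*$ be the set of remaining coordinates of $K$. Take a maximal chain $z_0<z_1<\dots<z_{s|K^*|}$ in $\{0,\dots,s\}^{K^*}$ through the restriction of $T$, so that $|z_j|=j$. Define $u_y$ on $K^*$ to be $z_{\tau(y)-\sigma(y)}$.

For $y\in A_i$ this gives $u_y=T$. For other $y$, the index is in range by (6). Thus $|u_y|=\tau(y)$, and every $(u_y,v_y)$ lies in $\mathcal F$.

The index $\tau-\sigma$ is monotone. This follows from (7), except for pairs $x<y$ with $x\in A_{i-1}$ and $y\in A_i$. For those, $\sigma(x)=\sigma(y)$ and $\tau(x)\le\tau(y)$. Hence $x\le y$ implies $(u_x,v_x)\le(u_y,v_y)$.

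**Step 4: non-relations.** Suppose $x\not\le y$. If $(x,y)\in N_i$, some $R_j$ separates it, and $v_x(w_j)>v_y(w_j)$ by (5). Otherwise either $x\notin{\downarrow}A_i$, or $x\in{\downarrow}A_i$ and $y\notin{\uparrow}A_{i-1}$. The second case forces $i\ge2$. In both cases $x\in P'$ and $u_x(k_x)>u_y(k_x)$.

We have found a copy of $P$ in $\mathcal F$, a contradiction. This proves the Claim and Theorem 1. ∎

## 3. Proof of Corollary 2

Part 1 follows from $\lambda\le\dim_2$. For part 2 we use a standard random covering argument.

**Lemma 5.** Let $(S_z)_{z\in P}$ be sets with $S_x\subseteq S_y$ whenever $x\le y$, and let $b>0$. The pairs $(x,y)$ with $S_x\not\subseteq S_y$ and $|S_y|\le b$ can be separated by $\lceil6(b+1)\ln p\rceil$ up-sets.

*Proof.* Form $Z$ by taking each ground element independently with probability $1/(b+1)$. The up-set $\{z:S_z\cap Z\ne\emptyset\}$ separates a given pair with probability at least
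$$\frac1{b+1}\Big(1-\frac1{b+1}\Big)^b\ge\frac1{3(b+1)}.$$
After the stated number of independent trials, each of the fewer than $p^2$ pairs is unseparated with probability at most $p^{-2}$. ∎

Applying this to a representation attaining the cube height gives $\dim_2(P)\le\lceil6(\operatorname{ch}(P)+1)\ln p\rceil$. This proves part 2.

**Parts 3 and 4.** Let $w$ be the largest size of an antichain. Then $w\le\Delta+1$ and $w\le\sqrt{2I}+1$. The up-sets ${\uparrow}x$ for $x\in A_1$ show that $\lambda_1\le w$. Dually, $\lambda_{h+1}\le w$.

Let $2\le i\le h$. Pairs $(x,y)\in N_i$ with $x\in A_{i-1}\cup A_i$ are separated by at most $2w$ up-sets ${\uparrow}x$. By (4), the remaining pairs satisfy $\ell(x)\le i-2<\ell(y)$. So they are incomparable pairs, and they form a bipartite graph.

Let $(x_1,y_1),\dots,(x_\nu,y_\nu)$ be a maximum matching in this graph. By Kőnig's theorem there is a vertex cover of size $\nu$. Using ${\uparrow}x$ for its left vertices and $P\setminus{\downarrow}y$ for its right vertices gives $\lambda_i\le2w+\nu$.

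For $j\ne k$, either $x_j$ and $x_k$ are incomparable, or, say, $x_j<x_k$. In the latter case $x_k$ and $y_j$ are incomparable. Hence the $2\nu$ matched elements span at least $\nu+\binom\nu2$ incomparable pairs. It follows that $\nu\le2\Delta$ and $\nu\le\sqrt{2I}$. Therefore
$$\lambda(P)\le4\Delta+2\qquad\text{and}\qquad\lambda(P)\le3\sqrt{2I}+2.$$

**Part 5.** The sets $A_i$ of a linear sum are those of its summands, listed in order. An up-set of a summand extends to an up-set of $P$ by adding all later summands.

Suppose $A_{i-1}$ and $A_i$ lie in consecutive summands $Q<Q'$. Then $N_i$ consists of the last set $N_j$ of $Q$, the first one of $Q'$, and some pairs in $Q'\times Q$. A single up-set separates all pairs in $Q'\times Q$. Every other $N_i$ is one of the corresponding sets of a single summand. Thus
$$\lambda(P_1<\dots<P_m)\le2\max_j\lambda(P_j)+1.$$
Theorem 1 now gives parts 3–5. ∎

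## 4. Proof of Theorem 3

We refine the Hall-type argument of [4] by applying it only to $J$ and keeping track of the deficiency.

If $x\not\le y$, then any minimal $z\le x$ with $z\not\le y$ belongs to $J$. Hence $(J\cap{\downarrow}x)_{x\in P}$ is an inclusion representation. This gives $\operatorname{ch}(P)\le\max_x|J\cap{\downarrow}x|$, which is the second inequality.

Now let $(S_x)$ be a representation attaining the cube height. Choose $Z\subseteq J$ to maximize
$$\delta=|Z|-|G|,\qquad\text{where }G=\bigcup_{z\in Z}S_z.$$
By maximality, every $Y\subseteq J\setminus Z$ satisfies $|\bigcup_{z\in Y}S_z\setminus G|\ge|Y|$. Hall's theorem gives distinct elements $f(z)\in S_z\setminus G$ for $z\in J\setminus Z$. Put
$$S'_x=(S_x\cap G)\cup\{f(z):z\in J\setminus Z,\ z\le x\}\subseteq S_x.$$

These sets are monotone in $x$. If $x\not\le y$, choose $z\in J$ with $z\le x$ and $z\not\le y$. If $z\in Z$, then $S_z\subseteq S'_x$ and $S_z\not\subseteq S'_y$. Otherwise $f(z)\in S'_x\setminus S'_y$.

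So $(S'_x)$ is a representation attaining the cube height, on $|G|+|J\setminus Z|=|J|-\delta$ ground elements. For every $x$, maximality gives
$$\delta\ge|J\cap{\downarrow}x|-|S_x|\ge|J\cap{\downarrow}x|-\operatorname{ch}(P).$$
This proves the first inequality. ∎

## 5. Proof of Theorem 4

**Part 1.** By (1), we may assume $\operatorname{cw}(P)=p$. The characterization of this equality in [2] implies that $P$ is a linear sum in which each summand is either

- an antichain, or
- a chain of at least two elements together with one or two isolated points.

An antichain summand has $\lambda\le2\lceil\log_2p\rceil$: give its elements distinct binary labels and use two up-sets for each digit.

A summand of the second kind has $\lambda=1$. The chain separates its first set $N_i$, the set of isolated points separates its last, and every other $N_i$ is a single pair.

Corollary 2(5) now gives the exponent $8\lceil\log_2p\rceil+1$, which is at most $p-2$ for $p\ge51$. ∎

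For part 2 we need a stability statement for the 2-dimension. Its first step is related to the theorem of Fox, Pach and Tóth [5] on large bicliques in dense incomparability graphs. We allow a few comparabilities between the two sets, which lets us take them larger.

**Lemma 6.** There is an absolute constant $c>0$ such that, if $p$ is large and $P$ has $I\ge p^2/100$ incomparable pairs, then $\dim_2(P)\le p-cp/\log\log p$.

*Proof.* Fix a linear extension of $P$, and put
$$g=\lceil\log_2(20\ln p)\rceil,\qquad k=\Big\lfloor\frac p{6000(g+1)}\Big\rfloor,\qquad b=\frac k{20\ln p}.$$

*Step 1. There are $k$-sets $Q,Q'$, with $Q$ entirely before $Q'$, such that each element of $Q'$ is above at most $b$ elements of $Q$.*

Suppose not. In particular, whenever one $k$-set lies entirely before another, there is a comparability between them.

Consider an interval of length $d=6k(g+1)$ in the linear extension. Split it into consecutive blocks $B_0,\dots,B_g$ of size $6k$. Starting with $B'_0=B_0$, we find sets $B'_j\subseteq B_j$ of size at least $5k$ such that
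$$|{\downarrow}S\cap B'_{j-1}|\ge2|S|\qquad\text{for all }S\subseteq B'_j\text{ with }|S|\le k.\tag{8}$$
Choose a largest $S_0\subseteq B_j$ with $|S_0|\le2k$ and $|{\downarrow}S_0\cap B'_{j-1}|\le2|S_0|$. At least $k$ elements of $B'_{j-1}$ lie below no element of $S_0$, so $|S_0|<k$. Put $B'_j=B_j\setminus S_0$. A set violating (8) could be added to $S_0$, so (8) holds.

By our supposition, all but at most $k$ of the elements after the interval are above more than $b$ elements of $B'_g$. Since $2^gb\ge k$, repeated use of (8) shows that each such element is above at least $k$ elements of $B_0$. It is therefore above all but at most $k$ of the elements before the interval. Hence at most $2kp$ incomparable pairs have one element before the interval and one after it.

Partition the linear extension into intervals of length $d$ and a final shorter one. At most $2dp$ pairs lie in equal or adjacent intervals. Thus
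$$I\le2dp+\frac pd\cdot2kp\le\frac{p^2}{500}+\frac{p^2}{3(g+1)}<\frac{p^2}{100}$$
for large $p$, a contradiction.

*Step 2. Sharing up-sets between $Q$ and $Q'$.*

Greedily choose disjoint pairs $(x_j,y_j)\in Q\times Q'$ with $x_j\not\le y_j$, for $1\le j\le k'$, where $k'\ge k-b$. Let $D$ be an initial segment of the linear extension containing $Q$ and missing $Q'$, and let $E=P\setminus D$. Use the following up-sets:

- $E$;
- ${\uparrow}x$, for each $x\in D$ other than the $x_j$;
- $P\setminus{\downarrow}y$, for each $y\in E$ other than the $y_j$;
- $(D\cap{\uparrow}x_j)\cup(E\setminus{\downarrow}y_j)$ for each $j$, which is an up-set because $x_j\not\le y_j$.

These $p-k'+1$ up-sets separate every non-relation except possibly those of the form $(x_j,y_{j'})$. Apply Lemma 5 with $S_z=Q\cap{\downarrow}z$ to separate the remaining ones. This gives
$$\dim_2(P)\le p-k+b+1+\lceil6(b+1)\ln p\rceil\le p-k/2$$
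for large $p$. ∎

**Part 2.** If $I<p^2/100$, Corollary 2(4) gives an exponent of at most $0.85p+3$, which suffices for large $p$. Otherwise, pass to the dual if necessary so that $\mu=|P\setminus{\downarrow}x|$ for some $x$. Theorem 3 and Lemma 6 give
$$\operatorname{cw}(P)\le\operatorname{ch}(P)+\mu\le\dim_2(P)+\mu\le p-\frac{cp}{\log\log p}+\mu.$$
Now apply (1). ∎
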